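\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\sB{\mathsf{B}}\def\sD{\mathsf{D}}\def\sH{\mathsf{H}}
\def\sL{\mathsf{L}}\def\sO{\mathsf{O}}\def\sP{\mathsf{P}}
\def\sQ{\mathsf{Q}}\def\sS{\mathsf{S}}\def\sU{\mathsf{U}}
\def\sX{\mathsf{X}}\def\sY{\mathsf{Y}}\def\pp{\mathsf{p}}
\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}\def\bx{\mathbf{x}}\def\by{\mathbf{y}}
\def\bk{\mathbf{k}}\def\D{\Delta}\def\g{\gamma}\def\s{\sigma}
\def\eps{\varepsilon}\def\ua{\uparrow}\def\da{\downarrow}
\def\<{\langle}\def\>{\rangle}
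\def\Tr{\operatorname{Tr}}\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title{Superconducting phase in the BCS--Hubbard model\\ with imaginary magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reduced BCS model with an imaginary magnetic field in the presence of an attractive on-site Hubbard interaction. The strengths of both attractions, the temperature and the imaginary field are arbitrary. We prove that the partition function is positive in every finite volume. In the infinite-volume limit we determine the free energy density, the spontaneous symmetry breaking (SSB) and the off-diagonal long range order (ODLRO). They are governed by a gap equation which is built from the Lee--Yang zeros of the Hubbard model and has at most one positive solution. This extends a theorem of Kashima on the weakly coupled model without Hubbard term. Superconductivity at arbitrarily high temperature survives if the on-site attraction is below an explicit threshold and disappears above it. The proof replaces the BCS interaction by a pairing field gradually in imaginary time, and controls the error by zero-free regions.
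\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction}

Kashima \cite{K1,K2,K3} showed that the reduced BCS model can be solved rigorously when the magnetic field is purely imaginary, and that such a field creates superconducting phases at weak coupling. Our starting point is \cite[Theorem 1.3]{K2}. It gives the free energy density, SSB and ODLRO for a class of dispersion relations with degenerate Fermi surface. The coupling must be small, and the field $\theta$ must satisfy $\beta\theta/2\notin\pi(2\Z+1)$. The paper \cite{K1} treats nearest-neighbor hopping with a non-degenerate Fermi surface, and \cite{K3} treats gapped dispersion relations for all $\theta$, again at small coupling. In all three papers the electrons interact only through the mean-field term, so the reference system is quasi-free. Short range interactions are named in \cite[Subsection 1.1]{K2} among the problems which its method does not reach.

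For Hermitian Hamiltonians, mean-field terms on top of short range interactions are handled by the approximating Hamiltonian method and by the theory of Bru and de Siqueira Pedra \cite{BP2}. The BCS--Hubbard model without hopping is analyzed in \cite{BP1}. These works rest on convexity and the Gibbs variational principle. An imaginary field turns the trace into an oscillating sum, which can be exponentially smaller than the sum of the moduli of its terms, and those tools no longer apply.

In this paper we add an attractive Hubbard interaction of any strength and prove the counterpart of \cite[Theorem 1.3]{K2} in the whole parameter space. The reference system is now the Hubbard model in a pairing field, which is neither quasi-free nor Hermitian. We construct its infinite-volume limit first. We then show that it determines the BCS--Hubbard model through a gap equation. In the superconducting phase this includes the local four-point function at zero symmetry breaking field. The on-site attraction changes the phase diagram qualitatively: above an explicit threshold it destroys the high-temperature superconducting phase.

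Let us explain the method and its sources. We use three structures.
\begin{itemize}
\item Lieb's spin reflection positivity \cite{Li}. That positivity survives an imaginary field is known from Monte Carlo studies \cite{Br}.
\item A Lee--Yang property in the pairing field. For the attractive Hubbard model such a theorem is due to Rayudu, Misawa, Zhao and Takahashi \cite{RMZT}. We need a time-dependent version with the imaginary field and the BCS term. Our proof of it combines the contraction semigroup argument of \cite{W} with contractions in the manner of \cite{A,LS}.
\item The pseudospin symmetry of the Hubbard interaction \cite{YZ}. It lets us spread an instantaneous perturbation over a time interval.
\end{itemize}
Deriving infinite-volume limits, moment bounds and correlation inequalities from zero-free regions goes back to \cite{LP}, \cite{N} and \cite{B} respectively. Lemma \ref{lem_concave} is an interacting analogue of a bound which Lehmann \cite{Le} obtained from Hadamard's inequality. The main step is an interpolation in which the BCS interaction acts during the imaginary times $[\tau,\beta]$ and a pairing field acts during $[0,\tau]$. It obeys an equation of Burgers type, as classical mean-field models do \cite{BZ}. We choose the field by feedback so that local expectations hardly depend on $\tau$.

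The rest of this section states the results. Section \ref{sec_form} establishes the three structures. Section \ref{sec_hub} analyzes the reference system. Section \ref{sec_flow} constructs the interpolation, and Section \ref{sec_proof} proves the theorem.

\subsection{Models and the main results}

Let $d,b,L$ be positive integers. Put $N:=L^d$, $\Gamma:=(\Z/L\Z)^d$ and $\Lambda:=\{1,\dots,b\}\times\Gamma$. The Bravais lattices of \cite{K2} reduce to this case by a linear change of coordinates. We write $x=(\rho,\bx)$, $y=(\eta,\by)$, and read points of $\Z^d$ modulo $L$.

Let $E$ be a continuous map from $(\R/2\pi\Z)^d$ to the $b\times b$ matrices with $E(\bk)=E(\bk)^*=\overline{E(-\bk)}$. The hopping matrix
$$
h_{xy}:=\frac1N\sum_{\bk\in\frac{2\pi}{L}\Gamma}e^{i\<\bx-\by,\bk\>}E(\bk)(\rho,\eta)
$$
is real and symmetric. On the Fermionic Fock space over $L^2(\Lambda\times\{\ua,\da\})$ set
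\begin{align*}
&\sB_x:=\psi_{x\da}\psi_{x\ua},\quad \sP:=\sum_x\sB_x,\quad \sX:=\sP+\sP^*,\quad n_{x\s}:=\psi_{x\s}^*\psi_{x\s},\\
&\sH:=\sum_{x,y,\s}h_{xy}\psi_{x\s}^*\psi_{y\s}+W\sum_xn_{x\ua}n_{x\da}+\frac UN\sP^*\sP,\quad
\sS_z:=\frac12\sum_x(n_{x\ua}-n_{x\da}).
\end{align*}
Throughout, $W\le0$, $\beta>0$ and $\theta\in\R$ are arbitrary. We define
$$
Z(U,\g):=\Tr e^{-\beta(\sH+i\theta\sS_z+\g\sX)},\qquad
\<\sO\>_{U,\g}:=\frac{\Tr(e^{-\beta(\sH+i\theta\sS_z+\g\sX)}\sO)}{Z(U,\g)}.
$$
The model of \cite{K2} is the case $W=0$. Finally set
$$
e_*:=\sup_{\bk}\Big\|E(\bk)+\frac W2\Big\|,\quad
\vartheta:=\arccos\Big(-e^{\beta W/2}\cos\frac{\beta\theta}2\Big),\quad
\omega_n:=\frac{|\vartheta+2\pi n|}{\beta}.
$$
The gap equation is formulated in terms of the Hubbard model, that is, the case $U=0$.

\begin{proposition}\label{prop_hub}
For every $\xi>0$ the limits
\begin{align*}
&p(\xi):=\lim_{L\to\infty}\frac{\log Z(0,\xi)}{\beta N},\qquad
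m_\rho(\xi):=-\lim_{L\to\infty}\<\sB_x\>_{0,\xi},\\
&q_{xy}(\xi):=\lim_{L\to\infty}\<\sB_x^*\sB_y\>_{0,\xi}
\end{align*}
exist. The functions $m_\rho$ are positive and real analytic, and $q_{xy}(\xi)\to m_\rho(\xi)m_\eta(\xi)$ as $|\bx-\by|\to\infty$. The function
$\Sigma(\xi):=\xi^{-1}\sum_\rho m_\rho(\xi)=p'(\xi)/(2\xi)$ decreases strictly to $0$, and
\begin{align}\label{eq_bounds}
\frac b\beta\sum_{n\in\Z}\frac1{(\omega_n+e_*)^2+\xi^2}\le\Sigma(\xi)\le
\frac b\beta\sum_{n\in\Z}\frac1{(\omega_n-e_*)_+^2+\xi^2}.
\end{align}
\end{proposition}

If $\Sigma(0+)>1/|U|$, let $\D$ be the unique positive solution of the gap equation
\begin{align}\label{eq_gap}
\Sigma(\D)=\frac1{|U|}.
\end{align}
Otherwise let $\D:=0$, $m_\rho(0):=0$ and $p(0):=p(0+)$, which is then finite.

\begin{theorem}\label{thm}
The following statements hold for all $U<0$, $W\le0$, $\beta>0$ and $\theta\in\R$.
\begin{enumerate}[(i)]
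\item For every $L$, $Z(U,\g)>0$ for all $\g\in\R$, and all zeros of $\g\mapsto Z(U,\g)$ are purely imaginary.
\item $\displaystyle\lim_{L\to\infty}\Big(-\frac1{\beta N}\log Z(U,0)\Big)=\frac{\D^2}{|U|}-p(\D)$.
\item $\displaystyle\lim_{\g\searrow0}\lim_{L\to\infty}\<\sB_x^*\>_{U,\g}=\lim_{\g\searrow0}\lim_{L\to\infty}\<\sB_x\>_{U,\g}=-m_\rho(\D)$.
\item $\displaystyle\lim_{|\bx-\by|\to\infty}\limsup_{L\to\infty}\big|\<\sB_x^*\sB_y\>_{U,0}-m_\rho(\D)m_\eta(\D)\big|=0$.

If $\D>0$, then $\lim_{L\to\infty}\<\sB_x^*\sB_y\>_{U,0}=q_{xy}(\D)$. The limit also exists if $\D=0$, $W=0$ and $\beta\theta/2\notin\pi(2\Z+1)$.
\item $\displaystyle\lim_{L\to\infty}N^{-2}\<\sP^*\sP\>_{U,0}=\D^2/U^2$.
\item If $|W|<b|U|$, then for every sufficiently small $\beta$ we have $\D>0$ whenever $\beta\theta/2$ is close enough to $\pi(2\Z+1)$. If $|W|>b|U|$, then for every sufficiently small $\beta$ we have $\D=0$ for all $\theta$.
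\end{enumerate}
\end{theorem}

Thus SSB and ODLRO occur if and only if $|U|\Sigma(0+)>1$.

\begin{remark}
The sign of $W$ matters. For $b=L=1$, $E=-(W+U)/2$ and $\beta\theta=2\pi$ we have $Z(U,0)=2-2e^{\beta(W+U)/2}$, which is negative if $W>|U|$.
\end{remark}

\begin{remark}
When $\D=0$, claim (iv) always gives decay of the four-point function, but we prove its convergence as $L\to\infty$ only in the case stated there. We make no claim about SSB at $U=0$.
\end{remark}

\subsection{Examples}

\begin{example}[No Hubbard interaction]
If $W=0$, the reference system is quadratic. With $E_\xi:=\sqrt{E(\bk)^2+\xi^2}$,
\begin{align*}
p(\xi)&=\frac1\beta\int\frac{d\bk}{(2\pi)^d}\Tr\log\Big(2e^{-\beta E(\bk)}\Big(\cos\frac{\beta\theta}2+\cosh\beta E_\xi\Big)\Big),\\
m_\rho(\xi)&=\frac\xi2\int\frac{d\bk}{(2\pi)^d}\,\frac{\sinh\beta E_\xi}{(\cos(\beta\theta/2)+\cosh\beta E_\xi)E_\xi}(\rho,\rho).
\end{align*}
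So \eqref{eq_gap} is the gap equation of \cite{K2}, and our claims (i)--(v) contain the corresponding claims of \cite[Theorem 1.3]{K2}. Claim (vi) there concerns only this explicit equation. Our (iv) also gives convergence of the four-point function on the phase boundary, which \cite{K2} leaves open.
\end{example}

\begin{example}[Nearest-neighbor hopping]
Let $b=1$ and $E(\bk)=-2\sum_j\cos k_j-\mu$, so that $e_*=2d+|\mu-W/2|$. The $k$-th smallest of the $\omega_n$ is at most $\pi k/\beta$. Hence \eqref{eq_bounds} shows that SSB and ODLRO occur for every $\theta$ if $|U|>\pi(e_*+\pi/\beta)$. For $\mu=W/2$ this condition does not depend on $W$.
\end{example}

\section{Formulation}\label{sec_form}

The unitary transformation $\psi\mapsto i\psi$ reverses the signs of $\g$ and $\sB_x$. From now on we take the field term to be $-\g\sX$, so that $m_\rho=\lim\<\sB_x\>$. We put $g:=|U|$. The symbol $\sO^\#$ stands for $\sO$ or $\sO^*$. Positive constants $c,C$ never depend on $L$, and $o(1)$ refers to $L\to\infty$.

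Let $\Psi_{1x}:=\psi_{x\ua}$ and $\Psi_{2x}:=\psi_{x\da}^*$. For a matrix $A$ on $\C^2\otimes\C^\Lambda$ let $\widehat A:=\sum A_{ij}\Psi_i^*\Psi_j$. In terms of the Pauli matrices,
$$
\sP^*=\widehat{\s_+},\quad \sP=\widehat{\s_-},\quad
\sQ:=[\sP^*,\sP]=\widehat{\s_3}=\sum_x(n_{x\ua}+n_{x\da}-1),\quad
\sS_z=\tfrac12(\widehat1-bN).
$$
Put $\sD:=\sum_x(\sB_x^*\sB_x+\sB_x\sB_x^*)$ and $\tilde h:=h+W/2$. Then $\|\tilde h\|\le e_*$ and
$$
-\sH=\sL_g:=\sL_0+\frac gN\sP^*\sP,\qquad
\sL_0:=-\widehat{\s_3\otimes\tilde h}+\frac{|W|}2\sD-\Tr h.
$$
The operator $\sD$ commutes with every $\sB_x^\#$. Hence it commutes with the representation $\sU$ of $SL(2,\C)$ given by $\sU(e^K)=e^{\widehat K}$. Conjugation by $e^{\alpha\sQ/2}$, $\alpha\in\C$, multiplies $\sB_x^*$ by $e^\alpha$ and $\sB_x$ by $e^{-\alpha}$ and fixes $\sL_g$. We call it a gauge transformation.

\subsection{Positivity}

\begin{lemma}\label{lem_cone}
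There is a closed convex cone $\cC$ of operators, stable under products and adjoints, on which the trace is non-negative. It contains $e^{-i\beta\theta\sS_z}$, $\exp(t\,\widehat{\s_3\otimes\tilde h})$ for $t\in\R$, and $\sum a_{xy}\psi_{x\da}\psi_{y\ua}$ for positive semidefinite $a$. Write $\sO\preceq\sO'$ if $\sO'-\sO\in\cC$. Then for $\lambda>0$
\begin{align}
&\pm[\sL_0,\sP^\#]\preceq2e_*\sP^\#,\label{eq_comm}\\
&\pm\sQ\preceq(1+\lambda)bN+\lambda^{-1}\sum_x\sB_x^*\sB_x\preceq(1+\lambda)bN+\lambda^{-1}\sP^*\sP.\label{eq_Q}
\end{align}
\end{lemma}

\begin{proof}
Let $c_x$ be the annihilation operators and $\Pi$ the parity on the spinless Fock space over $\C^\Lambda$. On the Hilbert--Schmidt operators $M$ of that space define $\psi_{x\ua}M:=c_xM$ and $\psi_{x\da}M:=\Pi Mc_x^*\Pi$. These satisfy the anticommutation relations in dimension $4^{bN}$, so they realize our Fock space.

Let $\cC$ be the cone of completely positive maps. Its elements are sums of maps $M\mapsto TMT^*$, and such a map has trace $|\Tr T|^2$. The formulas
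$$
\psi_{x\da}\psi_{y\ua}M=(\Pi c_y)M(\Pi c_x)^*,\qquad \psi_{x\da}^*\psi_{y\da}M=Mc_y^*c_x
$$
show that $\cC$ contains the listed operators. Now \eqref{eq_comm} follows from $[\sL_0,\sP]=2\sum\tilde h_{xy}\psi_{x\da}\psi_{y\ua}$ and its adjoint. Likewise \eqref{eq_Q} follows from $(\lambda\mp n_{x\ua})(\lambda\mp n_{x\da})\in\cC$.
\end{proof}

\subsection{Zero-free regions}

A \emph{system} consists of a compact time interval, a bounded piecewise continuous generator
$$
\widehat{A(t)}+w(t)\sD+\frac{g(t)}N\sP^*\sP+(\text{real scalar}),\qquad w(t),g(t)\ge0,
$$
and finitely many operators inserted at given times. Its trace $Z$ is the trace of $e^{-i\beta\theta\sS_z}$ times the time-ordered exponential with these insertions, later times standing to the left. We write $\<\sO(t)\>$ for the factor by which $Z$ changes when $\sO$ is inserted at time $t$, and $\<\,\cdot\,;\,\cdot\,\>$ for truncated expectations. Since $\sS_z$ commutes with all operators that occur, time may be shifted cyclically.

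A system is \emph{admissible} if it has the following properties.
\begin{itemize}
\item $\s_1A+A^*\s_1$ is uniformly positive definite on a union $J$ of intervals of positive length, and $A=-\s_3\otimes\tilde h$ outside $J$.
\item Each insertion is $1+u\sB_x^\#$ with $\Re u>0$, or $1+\kappa\sB_x^*\sB_y$ with $\kappa\ge0$.
\end{itemize}
A system is \emph{real} if it has only insertions of the second kind and
$$
A(t)=-\iota(t)\s_3\otimes\tilde h+\s_+\otimes\phi(t)+\s_-\otimes\chi(t),\qquad \iota(t)\in\{0,1\}.
$$
Here the \emph{fields} $\phi,\chi$ are non-negative diagonal matrices, and scalars unless stated otherwise. In this case $\s_1A+A^*\s_1=2\operatorname{diag}(\chi,\phi)$.

By Lemma \ref{lem_cone}, the Duhamel expansion of a real system in $\phi,\chi,w,g$ has non-negative terms, also after inserting elements of $\cC$. So these traces increase with $\phi,\chi,w,g$. For $w=g=0$ and $\phi=\chi=\xi>0$ on $[0,\beta]$ the trace is, up to the scalar factor,
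$$
\det\Big(2\cos\frac{\beta\theta}2+2\cosh\beta\sqrt{\tilde h^2+\xi^2}\Big)\ge e^{-C(\xi)N}.
$$
Operator norms give $|Z|\le\exp(CN(1+\int\|A\|dt))$ for bounded $w,g$. We use both bounds freely.

\begin{lemma}\label{lem_LY}
An admissible system has $Z\ne0$.
\end{lemma}

\begin{proof}
First let $w=g=0$, and let all insertions be $1+u\sB_x^\#=e^{u\sB_x^\#}$, where we allow $\Re u\ge0$. Then $Z$ is a non-zero multiple of $\det(1+e^{-i\beta\theta/2}T)$, with $T$ the one-particle propagator. The form $\<f,\s_1f\>$ does not decrease along $\dot f=Af$ or at an insertion. It increases strictly on $J$ if $f\ne0$. Hence $T$ has no eigenvalue of modulus one, and $Z\ne0$.

Next suppose that $a_0+a_1u+a_2v+a_3uv\ne0$ for $\Re u,\Re v\ge0$. Then $a_0\neq0$. If $a_3\ne0$, setting $u=v$ shows that $a_0/a_3$ is a product of two numbers with negative real part. In either case $a_0+\kappa a_3\ne0$ for $\kappa\ge0$. Thus a pair $(1+u\sB_x^\#)(1+v\sB_y^\#)$ can be replaced by $1+\kappa\sB_x^\#\sB_y^\#$ without creating zeros in the other variables. Trotter's formula approximates the terms with $w$ and $g$ by factors of this form. So all Trotter approximants of an admissible system have non-zero trace.

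Finally join the given system linearly to the one with $A=\s_1$ on $J$ and all $u=1$. The systems remain admissible for parameters in a complex neighborhood of $[0,1]$. At the new end point all Duhamel terms are non-negative, and the term of order zero in $w,g,\kappa$ is non-zero. Hence $Z>0$ there, and Hurwitz's theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem_ineq}
\begin{enumerate}[(i)]
\item In an admissible system, $\Re\<\sB_x^\#\>\ge0$ and $\<\sB_x^*\sB_y\>\notin(-\infty,0)$ at every time. If $\<\sB_y\>\ne0$, then $\Re(\<\sB_x^*\sB_y\>/\<\sB_y\>)\ge0$.
\item In a real admissible system, for equal or different times,
$$
\<\sB_x^*(t);\sB_y(s)\>\ge0,\quad\<\sB_x(t);\sB_y(s)\>\le0,\quad\<\sB_x^*(t);\sB_y^*(s)\>\le0.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{lem_LY} with one more insertion. For the last claim insert $(1+u\sB_x^*)(v^{-1}+\sB_y)$, let $v\to+\infty$ and use Hurwitz's theorem.

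(ii) Two insertions of the first kind multiply $Z$ by a real polynomial $1+a_1u+a_2v+a_3uv$. Apply the gauge transformation with $\alpha=-i\alpha'$, $\alpha'\nearrow\pi/2$. The fields keep positive real parts on $J$. So the polynomial has no zero when the variables of starred operators lie in the upper half plane and the others in the lower half plane. On its zero set,
$$
\Im v=(a_3-a_1a_2)\,|a_2+a_3u|^{-2}\,\Im u.
$$
This determines the sign of $a_3-a_1a_2$ in each case.
\end{proof}

We turn zero-free regions into estimates by the Borel--Carath\'eodory inequality. In particular, if $f$ is analytic with $\Re f\ge0$ for $|u|<\varrho$, then
\begin{align}\label{eq_C1}
|f'(0)|\le2\Re f(0)/\varrho.
\end{align}
If $\ell$ is analytic with $|\Im\ell|\le\pi$ for $|u|<\varrho_1$, $|v|<\varrho_2$, then at the origin
\begin{align}\label{eq_C2}
|\ell_u|\le C/\varrho_1,\qquad|\ell_v|\le C/\varrho_2,\qquad|\ell_{uv}|\le C/(\varrho_1\varrho_2).
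\end{align}

\subsection{Pseudospin rotations}

Suppose that $g(t)=0$ and nothing is inserted during some time interval, and let $R(t)$ be a path in $SL(2,\C)$. Since $\sU(R)$ commutes with $\sD$, multiplying the propagator up to time $t$ by $\sU(R(t))$ amounts to the change
\begin{align}\label{eq_rot}
A\mapsto RAR^{-1}+\dot RR^{-1}.
\end{align}

\begin{lemma}\label{lem_rot}
Let $\eps,l\in(0,1]$. Suppose that on $(\tau-l,\tau)$ a real admissible system has $g(t)=0$, no insertion, and fields with $\phi,\chi\ge\eps$ and $\eps\le\phi/\chi\le\eps^{-1}$. If $\|R-1\|\le c\eps l$, then inserting $\sU(R)$ at the end of this interval is equivalent to an admissible change of $A$ on the interval. The constant $c$ depends only on $e_*$.
\end{lemma}

\begin{proof}
Write $R=e^K$ with $\|K\|\le2c\eps l$, and take $R(t)=e^{(t-\tau+l)K/l}$. Then \eqref{eq_rot} changes $A$ by at most
$$
\|K\|(l^{-1}+4\|A\|)\le2c(5+4e_*)\min\{\phi,\chi\}.
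$$
For small $c$ this is at most $\frac12\min\{\phi,\chi\}$.
\end{proof}

\section{The Hubbard model in a pairing field}\label{sec_hub}

\subsection{The infinite-volume limit}

\begin{lemma}\label{lem_cluster}
Fix $0<\xi_1\le\xi_2$. Consider the generator $\sL_0+\phi\sP^*+\chi\sP$ on $[0,\beta]$ with $\xi_1\le\phi,\chi\le\xi_2$. It may be preceded by $\phi\sP^*+\chi\sP$ on $[-1,0]$ with constant fields in $(0,\xi_2]$. At time $\beta$ we have $\<\sB_y\>\ge c$, and $\<\sB_x^*;\sB_y\>\to0$ as the distance of $\bx,\by$ in $\Gamma$ tends to infinity. Both statements are uniform in $L$ and in the fields. Moreover, the three limits in Proposition \ref{prop_hub} exist.
\end{lemma}

\begin{proof}
Replace $\tilde h$ by $s\tilde h$. The system is admissible in the strip $e_*|\Im s|<\xi_1$. There the functions $\<\sB_x^\#\>$, $(1+\<\sB_x^*\sB_y\>)^{1/2}$ and, on bounded sets, $C-N^{-1}\log Z$ have non-negative real parts.

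At $s=0$ the trace factorizes over the sites. By monotonicity, the one-site trace is at least $2\cosh\beta\xi_1-2$, and with $\sB_y$ inserted it is at least $\sinh\beta\xi_1$. Hence our functions are uniformly bounded at $s=0$, and therefore on compact subsets of the strip. Harnack's inequality gives $\<\sB_y\>\ge c$ at $s=1$.

Let $E$ be a trigonometric polynomial. The Taylor coefficients at $s=0$ are integrals of truncated expectations of even local operators in a product functional. These vanish unless the supports form a connected set. For a constant field, each coefficient of $N^{-1}\log Z$, $\<\sB_x\>$ and $\<\sB_x^*\sB_y\>$ is thus independent of large $L$. For any fields, $\<\sB_x^*;\sB_y\>$ vanishes at $s=0$ to an order which diverges with the distance. The theorems of Vitali and Montel give the claims at $s=1$.

For general $E$ let $E'$ be a Fej\'er mean of $E$. It has the same symmetries and does not increase $e_*$. The system with $E'+\zeta(E-E')$ is admissible for $|\zeta|<\xi_1/\|E-E'\|_\infty$, and our functions are uniformly bounded at $\zeta=0$. So their values at $\zeta=0$ and $\zeta=1$ differ by $O(\|E-E'\|_\infty)$, uniformly in $L$, $x$, $y$ and the fields.
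\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_hub}]
Since $\Re\<\sB_x\>\ge0$ for $\Re\xi>0$, Vitali's theorem shows that $m_\rho$ is analytic and that $p'=2\sum_\rho m_\rho$. It remains to study $\Sigma$.

For real $s$ the function $\xi\mapsto Z(0,\xi)$ is even and of exponential type. By Lemma \ref{lem_LY} its zeros are $\pm it_j(s)$ with $0\le t_1(s)\le t_2(s)\le\cdots$. Hadamard's factorization gives
$$
\Sigma(\xi)=\lim_{L\to\infty}\frac1{\beta N}\sum_j\frac1{t_j(1)^2+\xi^2}.
$$
At $s=0$ the trace is a multiple of $(\cosh\beta\xi-\cos\vartheta)^{bN}$. So the $t_j(0)$ are the $\omega_n$, each repeated $bN$ times.

Near a real $s_0$ the zeros $it(s)$ are given by Puiseux series. By Lemma \ref{lem_LY} they satisfy $|\Im t(s)|\le e_*|\Im s|$. Let $a(s-s_0)^k$ be the leading term of $t(s)-t(s_0)$. Varying the argument of $s-s_0$ shows that $k\ge1$, and that $|a|\le e_*$ if $k=1$. Thus each $t_j$ is Lipschitz with constant $e_*$, which proves \eqref{eq_bounds}. Finally $\Sigma$ is analytic, positive and non-increasing, and it tends to $0$. Hence it is strictly decreasing.
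\end{proof}

\subsection{Time-dependent fields}

For a piecewise continuous function $r$ on $[0,\beta]$ with positive infimum, let $\cZ[r]$ be the trace for the generator $\sL_0+r(t)\sX$. If $r\ge\eps$ and $\int r\le C$, then Lemma \ref{lem_rot} and the Borel--Carath\'eodory inequality give, for $R$ near $1$ and at any time,
\begin{align}\label{eq_lip}
|\log\<\sU(R)\>|\le CN\|R-1\|,\qquad\text{hence}\qquad\<\sP^\#\>\le CN.
\end{align}
For $\g\ge0$ and a step function $g(\cdot)$ with values in $[g/2,2g]$ define
\begin{align*}
\cP(\g)&:=\sup_{\xi>\g}\Big(p(\xi)-\frac{(\xi-\g)^2}g\Big),\\
\Xi_L(g(\cdot))&:=\sup_r\Big(\frac1N\log\cZ[\g+r]-\int_0^\beta\frac{r(t)^2}{g(t)}dt\Big).
\end{align*}
For $\g>0$ the first supremum is attained only at the solution $\D_\g$ of $\Sigma(\xi)+\g/(g\xi)=1/g$. We have $\D_\g\searrow\D$ as $\g\searrow0$, and $\cP(0)=p(\D)-\D^2/g$.

\begin{lemma}\label{lem_concave}
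\begin{enumerate}[(i)]
\item $\cZ[r]\le\cZ[\bar r]$, where $\bar r:=(\beta^{-1}\int r^2)^{1/2}$. For constant coupling, $\limsup_L\Xi_L(g)\le\beta\cP(\g)$.
\item Let $\g=0$ and $\D>0$. If $N^{-1}\log\cZ[r_L]-\int r_L^2/g\ge\beta\cP(0)-o(1)$, then $\int_Ir_L^2\to|I|\D^2$ for every interval $I$.
\item Let $\g=0$, $\D>0$ and $g_\lambda(t):=g/(1-\lambda1_I(t))$. As $\lambda\to0$,
$$
\limsup_{L\to\infty}\Xi_L(g_\lambda)\le\beta\cP(0)+\lambda|I|\D^2/g+o(\lambda).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem_ineq} the symmetric kernels
\begin{align*}
k_+(t,s)&:=r(t)r(s)\big(\<\sP^*(t);\sP(s)\>+\<\sP(t);\sP^*(s)\>\big),\\
k_-(t,s)&:=-r(t)r(s)\big(\<\sP(t);\sP(s)\>+\<\sP^*(t);\sP^*(s)\>\big)
\end{align*}
are non-negative. Changing the fields to $(e^\alpha r,e^{-\alpha}r)$ multiplies $\<\sP\>$ by $e^\alpha$ and $\<\sP^*\>$ by $e^{-\alpha}$. Differentiating in $\alpha$ gives the Ward identity
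$$
\int(k_++k_-)(t,s)ds=r(t)\<\sX(t)\>.
$$
Therefore, for real $f$,
\begin{align}
&\frac{d^2}{da^2}\log\cZ\big[r\sqrt{1+af}\,\big]\Big|_{a=0}
=\frac14\iint(k_+-k_-)f(t)f(s)-\frac14\int rf^2\<\sX\>\label{eq_hess}\\
&\qquad=-\frac18\iint\Big(k_+\big(f(t)-f(s)\big)^2+k_-\big(f(t)+f(s)\big)^2\Big).\notag
\end{align}
So $\Omega(r^2):=N^{-1}\log\cZ[r]$ is concave as a functional of $r^2$. It is invariant under time shifts, and Jensen's inequality gives $\cZ[r]\le\cZ[\bar r]$.

By Minkowski's inequality and monotonicity, $\cZ[\g+r]\le\cZ[\g+\bar r]$. The functions $(\beta N)^{-1}\log\cZ[\xi]$ are increasing, are bounded by $C(1+\xi)$, and converge to $p$ locally uniformly on $(0,\infty)$. This proves (i).

(ii) The same facts give $\bar r_L\to\D$. Fix a frequency $\omega\in\frac{2\pi}\beta\Z\setminus\{0\}$ and put $a_L:=|\beta^{-1}\int r_L^2e^{-i\omega t}dt|$. Average the time shifts of $r_L^2$ with weight $(1+\cos\omega t)/\beta$. This gives
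$$
\Omega(\bar r_L^2)-o(1)\le\Omega(r_L^2)\le\Omega(\bar r_L^2+a_L\cos\omega t).
$$
The function $a\mapsto\Omega(\bar r_L^2+a\cos\omega t)$ is even and concave. We claim that its second derivative is at most $-c$ for $|a|\le\D^2/4$ and large $L$. Then $a_L\to0$ for each $\omega$, so the measures $r_L^2dt$ converge weakly to $\D^2dt$, which proves (ii).

For the claim let $r^2=\bar r_L^2+a\cos\omega t\in[\D^2/2,3\D^2/2]$ and $k:=k_++k_-$. Of two times on the circle, one is preceded by an arc of length at least $\beta/2$ which avoids the other. Hence Lemma \ref{lem_rot}, \eqref{eq_C1} and \eqref{eq_lip} give $k\le CN$. On the other hand $\log\cZ[e^\alpha r]$ is convex in $\alpha$, so
$$
\iint k=\int r\<\sX\>\ge\frac{\log\cZ[r]-\log\cZ[r/4]}{\log4}\ge\frac{\log\cZ[\D/\sqrt2]-\log\cZ[\D/2]}{\log4}\ge cN.
$$
Take $f=r^{-2}\cos\omega t$. The set where $\big||f(t)|-|f(s)|\big|\le\delta$ has measure tending to $0$ with $\delta$, uniformly in $a$ and $\bar r_L$. For small $\delta$ its complement therefore carries half of the mass of $k$. So \eqref{eq_hess} is at most $-c\delta^2N$.

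(iii) Otherwise there are $\delta>0$, $\lambda_j\to0$, $L_j\to\infty$ and $r_j$ such that $\Xi_{L_j}(g)\le\beta\cP(0)+\delta|\lambda_j|/2$ and
$$
\Omega(r_j^2)-\frac1g\int r_j^2+\frac{\lambda_j}g\int_I(r_j^2-\D^2)\ge\beta\cP(0)+\delta|\lambda_j|.
$$
By (i) the $\bar r_j$ are bounded, so (ii) applies. The last term on the left is then $o(\lambda_j)$, a contradiction.
\end{proof}

\section{Replacement of the BCS interaction}\label{sec_flow}

\subsection{The lower bound}

\begin{lemma}\label{lem_lower}
For $\xi>\g\ge0$ and every $L$,
$$
Z(-g,\g)\ge e^{-\beta N(\xi-\g)^2/g}Z(0,\xi).
$$
This remains true if a constant field $\lambda\in(-\g,\g)$ is added in one band on both sides.
\end{lemma}

\begin{proof}
Transposition in the occupation number basis shows that $\<\sB_x\>=\<\sB_x^*\>$ for constant fields. Let $a:=(\xi-\g)/g$ and $0\le s<g$. By Lemma \ref{lem_ineq} (ii),
$$
\frac d{ds}\log Z(-s,\xi-as)=\frac\beta N\<\sP^*\sP\>-2\beta a\<\sP\>\ge\frac\beta N\<\sP\>^2-2\beta a\<\sP\>\ge-\beta Na^2.
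$$
Integrate over $s$ and use continuity at $s=g$.
\end{proof}

\subsection{The interpolation}

For $\tau\in[0,\beta]$ consider the system with generator
$$
\begin{cases}
\phi(t)\sP^*+\chi(t)\sP,&-\tau_0\le t<0,\\
\sL_0+\g\sX+\phi(t)\sP^*+\chi(t)\sP,&0\le t<\tau,\\
\sL_0+\g\sX+N^{-1}g(t)\sP^*\sP,&\tau\le t\le\beta,
\end{cases}
$$
and with an operator $\sY$ inserted at time $-\tau_0$, or equivalently at time $\beta$. Let $F_\sY(\tau;u,v)$ be its trace with $e^{u\sP^*}e^{v\sP}$ inserted at time $\tau$. Omitted arguments $u,v$ are zero, and a dot denotes $d/d\tau$. Differentiation gives
\begin{align}\label{eq_F}
\dot F_\sY=\Big(\phi\,\partial_u+\chi\,\partial_v-\frac{g(\tau)}N\partial_u\partial_v\Big)F_\sY.
\end{align}
Put $G:=\log F_\sY$ and
$$
\mu_+:=\frac{G_u}N=\frac{\<\sP^*(\tau)\>}N,\qquad\mu_-:=\frac{G_v}N=\frac{\<\sP(\tau)\>}N,\qquad\bar\mu:=\frac{\mu_++\mu_-}2.
$$
If $\mu_\pm$ are computed with $\sY=1$, then by \eqref{eq_F} any $\ell:=\log(F_{\sY'}/F_1)$ obeys
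\begin{align}\label{eq_ell}
\dot\ell=(\phi-g\mu_-)\ell_u+(\chi-g\mu_+)\ell_v-\frac gN(\ell_{uv}+\ell_u\ell_v).
\end{align}

In the next two lemmas $\sY\in\{1,1+\sB_x^*\sB_y\}$, $\phi=\chi=r$ and $\tau_0=z/N$ with fixed $z\ge1$, and $r=1$ on $[-\tau_0,0)$. We set
$$
\cE(\tau):=\frac{G(\tau)}N-\int_0^\tau\frac{r(t)^2}{g(t)}dt,\qquad l(\tau):=\min\{1,\tau+\tau_0\}.
$$
If $r\ge\eps$ on $[0,\tau]$, then Lemma \ref{lem_rot} and \eqref{eq_C1}, applied to $v\mapsto G_u(\tau;0,v)$, give
\begin{align}\label{eq_var}
|G_{uv}|\le C(\eps)N\mu_+/l(\tau).
\end{align}

\begin{lemma}\label{lem_upper}
Fix $\eps\in(0,1]$. Suppose that $r\ge\eps$ is given on $[0,\tau_L]$ and that $\cE(\tau_L)\ge-C$. Then the rule
\begin{align}\label{eq_rule}
r(\tau)=\max\{\eps,g(\tau)\bar\mu(\tau)\}
\end{align}
continues $r$ to $[0,\beta]$, and uniformly in $\tau\ge\tau_L$
\begin{align}
&\cE(\tau)=\cE(\tau_L)+\int_{\tau_L}^\tau\Big(\frac{g(t)}4(\mu_+-\mu_-)^2-\frac{(r-g(t)\bar\mu)^2}{g(t)}\Big)dt+o(1),\label{eq_E}\\
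&F_\sY(\beta)\le CN^2\cZ[\g+r].\label{eq_end}
\end{align}
Consequently $\limsup_L\cE(\tau_L)\le\limsup_L\Xi_L(g(\cdot))$.
\end{lemma}

\begin{proof}
The rule is a locally Lipschitz ordinary differential equation for the propagator from $-\tau_0$ to $\tau$. By \eqref{eq_F}, $\dot\cE$ equals the integrand in \eqref{eq_E} minus $g(\tau)G_{uv}/N^2$. By \eqref{eq_var} the last term has modulus at most $Cr/(Nl)$. Its integral is at most $CN^{-1/2}\|r\|$, where $\|r\|$ is the norm in $L^2[0,\tau]$. Since $0\le r-g(t)\bar\mu\le\eps$,
$$
-C(1+\|r\|)\le\cE(\tau)\le C(1+\|r\|)-\|r\|^2/(2g).
$$
So $\|r\|\le C$ and $F_\sY\ge e^{-CN}$. Thus the solution exists up to $\beta$, and \eqref{eq_E} holds.

Next, $e^{z\sX/N}\sY\preceq N^2e^{z\sX/N}e^{\sP^*/N}e^{\sP/N}=N^2\sU(R)$ with $\|R-1\|\le C/N$. So \eqref{eq_lip} gives \eqref{eq_end}. It follows that $\cE(\tau_L)\le\Xi_L+2\beta\eps^2/g+o(1)$. We may decrease $\eps$ without changing $\cE(\tau_L)$, which proves the last claim.
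\end{proof}

\subsection{Moments of the pair operator}

Let $\g=0$ and $g(t)=g$. Here we also allow the original model, which is the case $z=\tau=0$.

For an interval $I\subset[\tau,\beta]$ expand $F_\sY(\tau)$ in the BCS interaction during $I$. After normalization, the non-negative terms of the expansion are the law of a random integer $n_I$, the order of the term. Its $k$-th factorial moment is
$$
\mathbb E\,n_I^{(k)}=\Big(\frac gN\Big)^k\int_{I^k}\<(\sP^*\sP)(t_1)\cdots(\sP^*\sP)(t_k)\>\,dt_1\cdots dt_k.
$$
By \eqref{eq_comm}, $\pm[\sL_g,\sP^*\sP]\preceq4e_*\sP^*\sP$. Move the insertions back to time $\tau$, earliest first, and use Gr\"onwall's inequality. For $I\subset[\tau,\tau+\delta]$ we obtain
\begin{align}\label{eq_move}
e^{-4ke_*\delta}\,\mathbb E\,n_I^{(k)}\le\Big(\frac{g|I|}N\Big)^k\<(\sP^*\sP)^k(\tau)\>\le e^{4ke_*\delta}\,\mathbb E\,n_I^{(k)}.
\end{align}

\begin{lemma}\label{lem_conc}
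Let $\D>0$, $\tau_L\to\tau<\beta$, $r\ge\eps$ on $[0,\tau_L]$ and $\cE(\tau_L)\ge\beta\cP(0)-o(1)$. Then
$N^{-2k}\<(\sP^*\sP)^k(\tau_L)\>\to(\D/g)^{2k}$ for every $k$.
\end{lemma}

\begin{proof}
Take $I=[\tau+\delta,\tau+2\delta]\subset(\tau,\beta)$. Replacing $g$ by $g_\lambda$ multiplies the trace by $\mathbb E(1-\lambda)^{-n_I}$. By Lemmas \ref{lem_upper} and \ref{lem_concave} (iii), for both signs of $\lambda$,
$$
\limsup_{L\to\infty}\frac1N\log\mathbb E(1-\lambda)^{-n_I}\le\lambda|I|\D^2/g+o(\lambda).
$$
If $z=0$, we first bound the perturbed trace by the one with $z=1$. By Chernoff's bound $n_I/N\to|I|\D^2/g$ with all moments. Apply \eqref{eq_move} and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem_word}
Consider the original model with $\g=0$ and the insertion $\sY$, and take expectations just after $\sY$. Let $\nu=\nu_L\ge1$ and $\pp:=\sP/\sqrt{N\nu}$, and assume $\<\pp^*\pp\>\le C$. Then, for $z\geq0$,
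\begin{align}\label{eq_gauss}
\frac{\<(\pp+\pp^*)^{2k}\>}{(2k)!}\le\frac{C^k}{k!},\qquad
\frac d{dz}\log\<e^{z(\pp+\pp^*)}\>\le Cz.
\end{align}
If $\nu\to\infty$, every product of $k$ factors $\pp$ and $k$ factors $\pp^*$ has expectation $\<(\pp^*\pp)^k\>+o(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq_Q} with $\lambda=\sqrt\nu$,
\begin{align}\label{eq_pp}
\pm[\pp^*,\pp]\preceq C\nu^{-1/2}(1+\pp^*\pp).
\end{align}
Products with unequal numbers of $\pp$ and $\pp^*$ have expectation zero by gauge invariance. Hence $\<(\pp+\pp^*)^2\>\le C$. By Lemma \ref{lem_LY} and Hadamard's factorization,
$$
\<e^{z(\pp+\pp^*)}\>=\prod_j(1+a_jz^2),\qquad a_j\ge0,\quad\sum_ja_j\le C.
$$
This gives \eqref{eq_gauss}. In particular all products of a fixed length have bounded non-negative expectations. By \eqref{eq_pp}, exchanging two adjacent factors costs $O(\nu^{-1/2})$.
\end{proof}

\section{Proof of the theorem}\label{sec_proof}

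\subsection{Free energy density and symmetry breaking}

\begin{proof}[Proof of (i)]
Combine Lemmas \ref{lem_LY} and \ref{lem_lower} with evenness in $\g$.
\end{proof}

\begin{proof}[Proof of (ii)]
We have $Z(-g,\g)\le F_1(0)$. So Lemma \ref{lem_upper} with $\tau_L=0$, Lemma \ref{lem_concave} (i) and Lemma \ref{lem_lower} give, for every $\g\ge0$,
\begin{align}\label{eq_pressure}
\lim_{L\to\infty}\frac1{\beta N}\log Z(-g,\g)=\cP(\g).
\end{align}
The case $\g=0$ is the claim.
\end{proof}

\begin{proof}[Proof of (iii)]
Fix $\g>0$ and add a field $\lambda$ in the band $\rho$. Let $f_L(\lambda)$ be $N^{-1}$ times the logarithm of the ratio of the two sides in Lemma \ref{lem_lower}, with $\xi=\D_\g$. By Lemma \ref{lem_LY} and the Borel--Carath\'eodory inequality, $f_L$ is analytic and uniformly bounded for $|\lambda|\le\g/2$. It is non-negative for real $\lambda$, and $f_L(0)\to0$ by \eqref{eq_pressure}. Hence $f_L'(0)\to0$, which says that
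$\<\sB_x^\#\>_{U,\g}\to m_\rho(\D_\g)$.

Now let $\g\searrow0$. If $\D>0$, use the continuity of $m_\rho$. If $\D=0$, use $0\le m_\rho(\D_\g)\le\D_\g\Sigma(\D_\g)\le\D_\g/g$.
\end{proof}

\begin{proof}[Proof of (v)]
The function $Z(-g,0)$ is a power series in $g$ with non-negative coefficients. So its logarithm is convex in $\log g$. The limit $\cP(0)$ is differentiable in $g$ with derivative $\D^2/g^2$, because the maximizer $\D$ is unique and continuous in $g$. Hence the derivatives in \eqref{eq_pressure} converge, which is the claim.
\end{proof}

\begin{proof}[Proof of (vi)]
For $n\ne0$ we have $\omega_n\ge(2|n|-1)\pi/\beta$. These terms contribute $O(\beta)$ to \eqref{eq_bounds} as $\beta\to0$, uniformly in $\theta$ and $\xi$. Thus
$$
\frac{b\beta}{(\vartheta+\beta e_*)^2}\le\Sigma(0+)\le\frac{b\beta}{(\vartheta-\beta e_*)_+^2}+O(\beta).
$$
The angle $\vartheta$ is continuous in $\theta$. Its minimum $\vartheta_0=\arccos e^{\beta W/2}$ is attained for $\beta\theta/2\in\pi(2\Z+1)$. Since $\vartheta_0^2/\beta\to|W|$ as $\beta\to0$, both claims follow.
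\end{proof}

\subsection{Long range order}

\begin{proof}[Proof of (iv) for $\D>0$]
By Proposition \ref{prop_hub} it suffices to prove convergence to $q_{xy}(\D)$. Let $\g=0$, $\tau_0=z/N$ and $\eps=\min\{1,\D/2\}$. Define $r$ on $[0,\beta]$ by \eqref{eq_rule} with $\sY=1$. Put $\sY':=1+\sB_x^*\sB_y$ and $\ell:=\log(F_{\sY'}/F_1)$. Below, $C$ does not depend on $z$, and $o(1)$ is taken at fixed $z$.

\emph{Step 1: the initial value.} By \eqref{eq_pressure} and $1\preceq\sY'$, Lemma \ref{lem_conc} applies to the original model with either insertion. By Lemma \ref{lem_word} with $\nu=N$ and dominated convergence, the factor $e^{z\sX/N}$ multiplies both traces by $\sum_k(z\D/g)^{2k}/k!^2+o(1)$. Hence
$$
\ell(0)=\log\<\sY'\>_{U,0}+o(1).
$$

\emph{Step 2: the field converges to $\D$.} Let $\tau_*$ be the first time at which $g\bar\mu\le\eps$, or $\beta$ if there is none. By \eqref{eq_E}, $\cE(\tau)\ge\beta\cP(0)-o(1)$ for $\tau\le\tau_*$. If such times stay away from $\beta$, Lemma \ref{lem_conc} and \eqref{eq_var} give
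\begin{align}\label{eq_mu}
\frac{\D^2}{g^2}+o(1)=\mu_+\mu_-+\frac{G_{uv}}{N^2}\le\bar\mu^2+\frac{C\bar\mu}{Nl(\tau)}.
\end{align}
At $\tau=\tau_*<\beta$ the right side is at most $\D^2/(4g^2)+C/z$. So for large $z$ we must have $\tau_*\to\beta$.

The negative term in \eqref{eq_E} therefore integrates to $o(1)$. By \eqref{eq_end} and Lemma \ref{lem_concave},
$$
\int_0^\beta(\mu_+-\mu_-)^2d\tau\to0,\qquad\int_0^\beta r^2d\tau\to\beta\D^2.
$$
Also \eqref{eq_mu} gives $\liminf_Lr(\tau)\ge\D$ for each $\tau\in(0,\beta)$. By Fatou's lemma, $r\to\D$ in $L^2$.

\emph{Step 3: $\ell$ is almost conserved.} Rewrite \eqref{eq_ell} as
$$
\dot\ell=(r-g\bar\mu)(\ell_u+\ell_v)+\frac g2(\mu_+-\mu_-)(\ell_u-\ell_v)-\frac gN(\ell_{uv}+\ell_u\ell_v).
$$
By Lemma \ref{lem_ineq}, $|\Im\ell|\le\pi$ in admissible systems. By Lemma \ref{lem_rot} and \eqref{eq_C2}, the first term is bounded by $C1_{\tau\ge\tau_*}/l$ and the third by $C/(Nl^2)$.

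We claim that $|\ell_u-\ell_v|\le C$. This quantity is the derivative of $\ell$ at $\delta=0$ under insertion of $\sU(e^{\delta K})$, where $K:=\s_+-\s_-$. Use \eqref{eq_rot} with
$$
R(t)=e^{\delta a(t)K},\qquad a(t):=\int_{-\tau_0}^tr\Big/\int_{-\tau_0}^\tau r.
$$
To first order $A$ changes by $\delta(\dot aK+a[K,A])$. The term $\dot aK$ is a constant multiple of $r(\s_+-\s_-)$. It is an infinitesimal gauge transformation of the fields and does not change $\ell$. The other term has norm at most $Cr(t)$, so $A+\delta a[K,A]$ is admissible for complex $|\delta|<c$. Now \eqref{eq_C2} proves the claim.

Integrating and using Step 2, we obtain $|\ell(\beta)-\ell(0)|\le C/z+o(1)$.

\emph{Step 4: the final value.} Let $a(t):=z/N+\int_0^t(r-\D-\delta_L)$, with the constant $\delta_L$ chosen so that $a(\beta)=0$. By Step 2, $\delta_L\to0$ and $\sup|a|\to0$. The rotation $R(t)=e^{-a(t)\s_1}$ removes the initial factor $e^{z\sX/N}$. It turns $A$ into a matrix which is uniformly within $o(1)$ of $-\s_3\otimes\tilde h+\D\s_1$. Apply \eqref{eq_C2} along the complex line through these two generators. Together with Proposition \ref{prop_hub} this gives $\ell(\beta)\to\log(1+q_{xy}(\D))$.

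Combine Steps 1, 3 and 4, and let $L\to\infty$ and then $z\to\infty$.
\end{proof}

\subsection{The normal phase}

\begin{proof}[Proof of decay in (iv) for $\D=0$]
Take any sequence $L\to\infty$ and sites $x,y$ whose distance in $\Gamma$ diverges. It suffices to show that $\<\sB_x^*\sB_y\>_{U,0}\to0$ along a subsequence. Put $\nu:=1+\<\sP^*\sP\>_{U,0}/N$. By (v), $\nu=o(N)$. We may assume that $\nu$ is bounded or tends to infinity.

This time take $\g=0$, $\tau_0=1$ and $\eps:=z/\sqrt{N\nu}$ with $z\ge1$. Let $\phi=\chi=\eps$ on $[-1,0)$. For $\tau\ge0$ use the rule
$$
\phi=\eps+g\mu_-,\qquad\chi=\eps+g\mu_+,
$$
with $\sY=1$. Let $q(\tau):=F_{\sB_x^*\sB_y}(\tau)/F_1(\tau)$ and $r_0:=\sqrt{\phi(0)\chi(0)}$.

\emph{Step 1: the initial values.} By positivity and \eqref{eq_gauss},
\begin{align}\label{eq_start}
0\le\<\sB_x^*\sB_y\>_{U,0}\le e^{Cz^2}q(0),\qquad\mu_\pm(0)\le Cz\sqrt{\nu/N}\to0.
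\end{align}
We claim that, given $M$, we can fix $z$ so that $N\eps r_0\ge M$ for large $L$. If $\nu$ is bounded, this follows from $r_0\ge\eps$.

Let $\nu\to\infty$. For $I=[0,\beta]$ we have $\mathbb E\,n_I=\beta g(\nu-1)$ and $\mathbb E\,n_I^{(k)}\ge(\mathbb E\,n_I-k)_+^k$. So \eqref{eq_move} gives $\liminf_L\<(\pp^*\pp)^k\>>0$ for every $k$. By Lemma \ref{lem_word}, along a subsequence $\<e^{z(\pp+\pp^*)}\>$ converges to an even entire function $\Phi$ whose even Taylor coefficients are all positive. The same lemma gives $N\eps\mu_\pm(0)\to z\Phi'(z)/(2\Phi(z))$. This limit tends to infinity with $z$, which proves the claim.

\emph{Step 2: a differential inequality.} Fix $l_0\in(0,1]$ and let $l:=\min\{\tau,l_0\}$. Assume that up to time $\tau$ the following holds.
\begin{quote}
(H) $\phi,\chi\le1$, and each of them varies by a factor at most $2$ on every subinterval of $[0,\tau]$ of length at most $l_0$.
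\end{quote}
Lemma \ref{lem_rot} on $[\tau-1,\tau]$ allows insertions with $\|R-1\|\le c\eps$. We also apply it on $[\tau-l,\tau]$, after the gauge transformation which makes $\phi(\tau)=\chi(\tau)$. This allows $|u|\le cl\phi(\tau)$, $|v|\le cl\chi(\tau)$. So if $|\Im\ell|\le\pi$ in admissible systems, the right side of \eqref{eq_ell} is bounded by $C(1+\Theta)$, where
$$
\Theta:=\frac1{N\max\{\eps^2,l^2\phi\chi\}}.
$$
This applies to $\ell=\log(\delta+q)$, uniformly in $\delta>0$.

Each of $\phi,\chi$ is the expectation at time $\tau$ of an operator $\sO=\eps+g\sP^\#/N$. Insert $\sO$ just after $e^{u\sP^*}e^{v\sP}$ and let $\ell:=\log\<\sO\>$, so that $|\Im\ell|\le\pi/2$. Since $\sO$ moves with $\tau$, equation \eqref{eq_ell} holds with the additional term $\<[\sO,\sL_g]\>/\<\sO\>$. We estimate this term. We have
$$
[\sP^*,\sP^*\sP]=\sP^*\sQ,\qquad[\sP,\sP^*\sP]=2\sP-\sP\sQ.
$$
By \eqref{eq_C1} for the insertion $e^{u\sQ}$, $|\<\sP^\#;\sQ\>|\le C\<\sP^\#\>/\eps\le CN\<\sP^\#\>$. With \eqref{eq_comm}, the additional term is thus at most $C(1+|\<\sQ\>|/N)$ in modulus.

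Next \eqref{eq_C1} gives $G_{uv}\le CN\mu_+/(l\chi)\le CN/l$. By Lemma \ref{lem_ineq} (ii) and translation invariance,
$$
\sum_{x'}\<\sB_{x'}^*\sB_{x'}\>\le G_{uv}+N\mu_+\mu_-\le CN/l.
$$
So \eqref{eq_Q} with $\lambda=l^{-1/2}$ gives $|\<\sQ\>|\le CNl^{-1/2}$. Altogether, under (H),
\begin{align}\label{eq_diff}
\frac{|\dot\phi|}\phi+\frac{|\dot\chi|}\chi+\frac{|\dot q|}{\delta+q}\le C_0(l^{-1/2}+\Theta),
\end{align}
where $C_0$ is independent of $l_0$, $z$ and $\delta$.

\emph{Step 3: (H) persists.} Under (H), $\sqrt{\phi\chi}\ge c(l_0)r_0$. Since $r_0\ge\eps$, this gives $\int\Theta\,d\tau\le C(l_0)/(N\eps r_0)\le C(l_0)/M$. Over an interval of length $l_0$, the right side of \eqref{eq_diff} therefore integrates to at most
$$
2C_0\sqrt{l_0}+C_0C(l_0)/M.
$$
Choose first $l_0$ and then $M$ so that this is less than $\log2$. Fix $z$ by Step 1. Since $\phi(0),\chi(0)\to0$, a continuity argument shows that for large $L$ the solution exists and satisfies (H) up to time $\beta$. Integrating \eqref{eq_diff} and letting $\delta\to0$ gives $q(0)\le Cq(\beta)$.

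\emph{Step 4: scaling the fields.} At $\tau=\beta$ no BCS interaction is left. Apply the gauge transformation which makes $\phi(0)=\chi(0)=r_0$. Then the fields lie in $[r_0/C,Cr_0]$ on $[0,\beta]$ and in $(0,r_0]$ on $[-1,0)$. By the rule, $\<\sB_x^*\>,\<\sB_y\>\le Cr_0$ at time $\beta$.

Multiply all fields by $\zeta$, and denote expectations by $\<\cdot\>_\zeta$. Fix $\xi>0$ and put $\zeta_1:=\xi/r_0$, which exceeds $1$ for large $L$. Lemma \ref{lem_cluster} applies at $\zeta_1$. In particular $\<\sB_y\>_{\zeta_1}>0$, so $\Re\<\sB_y\>_\zeta>0$ for all $\Re\zeta>0$. By Lemma \ref{lem_ineq}, both $\<\sB_x^*\>_\zeta$ and
$$
f(\zeta):=\<\sB_x^*\sB_y\>_\zeta/\<\sB_y\>_\zeta
$$
have non-negative real parts in this half plane. Harnack's inequality gives $f(1)\le\zeta_1f(\zeta_1)$ and $\<\sB_x^*\>_{\zeta_1}\le\zeta_1\<\sB_x^*\>_1\le C\xi$. By Lemma \ref{lem_cluster}, $f(\zeta_1)=\<\sB_x^*\>_{\zeta_1}+o(1)$. Hence
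$$
q(\beta)=\<\sB_y\>_1f(1)\le C\xi\,(C\xi+o(1)).
$$
The constant $C$ does not depend on $\xi$, so $q(\beta)\to0$. Step 3 and \eqref{eq_start} finish the proof.
\end{proof}

\begin{proof}[Proof of convergence in (iv) for $\D=0$, $W=0$, $\beta\theta/2\notin\pi(2\Z+1)$]
Real and imaginary parts of Bloch waves give a real orthonormal eigenbasis $\varphi_j$ of $h$ with $\varphi_j(x)^2\le2/N$. Let $e_j$ be the eigenvalues, and let $\sB_j$ and $n_{j\s}$ be the pair and number operators of the level $j$. Then $\sP=\sum_j\sB_j$ and $\sB_j\in\cC$. Each $n_{j\ua}-n_{j\da}$ is conserved, so
\begin{align*}
\<\sB_x^*\sB_y\>={}&\sum_{i,j}\varphi_i(x)^2\varphi_j(y)^2\<\sB_i^*\sB_j\>\\
&+\sum_{i\ne j}\varphi_i(x)\varphi_i(y)\varphi_j(x)\varphi_j(y)\<n_{i\ua}n_{j\da}\>.
\end{align*}
The first sum lies between $0$ and $4N^{-2}\<\sP^*\sP\>$, which tends to $0$ by (v).

For the second sum expand the trace in $\frac gN\sum_{i,j}\sB_i^*\sB_j$. The terms are non-negative and factorize over the levels. Consider a non-zero term. If the level $j$ occurs in it, $n_{j\s}$ acts as $0$ or $1$. Otherwise $n_{j\ua}$ and $n_{j\da}$ contribute the factors $f(e_j)$ and $\overline{f(e_j)}$, where
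$$
f(e):=(1+e^{\beta(e+i\theta/2)})^{-1}.
$$
The function $f$ is bounded by the assumption on $\theta$, and vanishing terms remain zero after the insertion. The mean number of levels which occur is at most $2\beta g\<\sP^*\sP\>/N=o(N)$. Therefore
$$
\lim_{L\to\infty}\<\sB_x^*\sB_y\>_{U,0}=\Big|\int\frac{d\bk}{(2\pi)^d}\,e^{i\<\bx-\by,\bk\>}f(E(\bk))(\rho,\eta)\Big|^2.
$$
This completes the proof of Theorem \ref{thm}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} T. Asano, Theorems on the partition functions of the Heisenberg ferromagnets, J. Phys. Soc. Japan 29 (1970), 350--359.
\bibitem{B} P. Br\"and\'en, Polynomials with the half-plane property and matroid theory, Adv. Math. 216 (2007), 302--320.
\bibitem{BZ} J. G. Brankov and V. A. Zagrebnov, On the description of the phase transition in the Husimi--Temperley model, J. Phys. A 16 (1983), 2217--2224.
\bibitem{Br} J. Braun et al., Imaginary polarization as a way to surmount the sign problem in ab initio calculations of spin-imbalanced Fermi gases, Phys. Rev. Lett. 110 (2013), 130404.
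\bibitem{BP1} J.-B. Bru and W. de Siqueira Pedra, Effect of a locally repulsive interaction on s-wave superconductors, Rev. Math. Phys. 22 (2010), 233--303.
\bibitem{BP2} J.-B. Bru and W. de Siqueira Pedra, Non-cooperative equilibria of Fermi systems with long range interactions, Mem. Amer. Math. Soc. 224 (2013), no. 1052.
\bibitem{K1} Y. Kashima, Superconducting phase in the BCS model with imaginary magnetic field, J. Math. Sci. Univ. Tokyo 28 (2021), 1--179.
\bibitem{K2} Y. Kashima, Superconducting phase in the BCS model with imaginary magnetic field. II. Multi-scale infrared analysis, J. Math. Sci. Univ. Tokyo 28 (2021), 181--398, arXiv:1709.06714.
\bibitem{K3} Y. Kashima, Superconducting phase in the BCS model with imaginary magnetic field. III. Non-vanishing free dispersion relations, J. Math. Sci. Univ. Tokyo 28 (2021), arXiv:1903.09780.
\bibitem{LP} J. L. Lebowitz and O. Penrose, Analytic and clustering properties of thermodynamic functions and distribution functions for classical lattice and continuum systems, Commun. Math. Phys. 11 (1968), 99--124.
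\bibitem{Le} D. Lehmann, The global minimum of the effective potential of the many-electron system with delta-interaction, arXiv:math-ph/9810009.
\bibitem{Li} E. H. Lieb, Two theorems on the Hubbard model, Phys. Rev. Lett. 62 (1989), 1201--1204.
\bibitem{LS} E. H. Lieb and A. D. Sokal, A general Lee--Yang theorem for one-component and multicomponent ferromagnets, Commun. Math. Phys. 80 (1981), 153--179.
\bibitem{N} C. M. Newman, Inequalities for Ising models and field theories which obey the Lee--Yang theorem, Commun. Math. Phys. 41 (1975), 1--9.
\bibitem{RMZT} C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, Lee-Yang theorem for fermions, arXiv:2609.23942.
\bibitem{W} Z.-C. Wei, Semigroup approach to the sign problem in quantum Monte Carlo simulations, arXiv:1712.09412.
\bibitem{YZ} C. N. Yang and S. C. Zhang, $SO_4$ symmetry in a Hubbard model, Mod. Phys. Lett. B 4 (1990), 759--766.
\end{thebibliography}
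\end{document}
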